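\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of convergence to steady states for a nonlocal
ordinary differential equation with mass conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Hilhorst, Matano, Nguyen and Weber proved that a solution of
$u_t=f(u)-\langle f(u)\rangle$, with $f$ bistable, converges to a steady state
with at most two values if all level sets of the initial function are null.
We give an elementary proof of this theorem by following the largest and the
smallest value of the solution. The proof uses only scalar differential
equations. It needs no compactness of orbits, no rearrangement and no Lyapunov
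functional, and it gives convergence almost everywhere.

\section{Introduction}

\subsection{Motivation}

Let $\Omega\subset\R^N$ be bounded and open, and let $\langle w\rangle$ denote
the average of a function $w$ over $\Omega$. This note concerns the problem
\[
(P)\qquad
\begin{cases}
u_t=f(u)-\langle f(u)\rangle, & x\in\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\]
where $u_0\in L^\infty(\Omega)$ and $f$ is bistable, for instance $f(u)=u-u^3$.
The equation is the mass conserving Allen--Cahn equation of \cite{RS} without
its diffusion term. It also describes quasistatic viscoelasticity in one
dimension \cite{BS}.

Every bounded $\varphi$ for which $f(\varphi)$ is constant is a steady state.
Steady states therefore form continua, and convergence to one of them is a
delicate matter. It holds for data with finitely many values \cite{Pego,PP}.
It also holds under nondegeneracy conditions on $f$ that originate in
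\cite{AB}; see Ball and \c{S}eng\"ul \cite{BS}. On the other hand, Park and Pego
\cite{PP} found nonconvergent solutions for cubic $f$.

Hilhorst, Matano, Nguyen and Weber \cite[Theorem 1.6]{HMNW} proved convergence
for every bistable $f$ when the level sets of $u_0$ are null. They obtain
compactness of the orbit by rearrangement, and use a Lyapunov functional to
classify its limit points. The connectedness of the $\omega$-limit set then
leads to three cases, which they settle by comparison arguments. The compactness
step can be shortened by Helly's theorem, as in \cite{BS}, but this leaves the
other steps in place. Our aim is a proof that does not pass through the
$\omega$-limit set at all.

\subsection{Main results}

We make the following assumptions throughout.
\begin{itemize}
\item[$\bf(F_1)$] $f:\R\to\R$ is locally Lipschitz. For some $m<M$, it is strictly
decreasing on $(-\infty,m]$ and on $[M,\infty)$, and strictly increasing on $[m,M]$.
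\item[$\bf(F_2)$] $f(s_*)=f(M)$ and $f(s^*)=f(m)$ for some $s_*<m$ and $s^*>M$.
\end{itemize}
These are slightly weaker than the assumptions of \cite{HMNW}, where $f$ is $C^1$
and $f'$ vanishes only at $m$ and $M$. We write $\mu:=\langle u_0\rangle$.
The first statement is known \cite[Theorem 1.1]{HMNW}; we prove it to keep the
note self-contained.

\begin{theorem}\label{t:exist}
Problem $(P)$ has exactly one solution $u\in C^1([0,\infty);L^\infty(\Omega))$,
and $\langle u(t)\rangle=\mu$ for all $t$. If $s_1,s_2\notin(s_*,s^*)$ and
$s_1\le u_0\le s_2$ a.e., then $s_1\le u(t)\le s_2$ a.e.\ for all $t\ge0$.
\end{theorem}

The main theorem is the following. It contains \cite[Theorem 1.6]{HMNW}.
Pointwise statements refer to the representative of $u$ fixed in
Section~\ref{s:exist}.

\begin{theorem}\label{t:main}
Suppose that $s_*\le\mu\le s^*$ and that
\begin{equation}\label{null}
|\{x\in\Omega: u_0(x)=s\}|=0\quad\text{for every } s\in\R .
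\end{equation}
Then, as $t\to\infty$, $u(t)$ converges to a steady state $\varphi$, almost
everywhere and in $L^p(\Omega)$ for $1\le p<\infty$. The limit satisfies one of
the following:
\begin{itemize}
\item[\rm(a)] $\varphi\in\{a_-,a_+\}$ a.e., for some $a_-\in(s_*,m)$ and
$a_+\in(M,s^*)$ with $f(a_-)=f(a_+)$;
\item[\rm(b)] $\varphi\in\{m,s^*\}$ a.e.;
\item[\rm(c)] $\varphi\in\{s_*,M\}$ a.e.
\end{itemize}
\end{theorem}

The other two results of \cite{HMNW} on large time behavior for bistable $f$,
Theorems 1.5 and 1.3 there, come out as by-products. Neither assumes
\eqref{null}. We do not treat the multistable nonlinearities of
\cite[Theorem 1.4]{HMNW}.

\begin{theorem}\label{t:exp}
If $\mu\notin[s_*,s^*]$, then $\|u(t)-\mu\|_{L^\infty(\Omega)}\to0$. The
convergence is exponential if $f$ is $C^1$ near $\mu$ and $f'(\mu)<0$.
\end{theorem}

\begin{theorem}\label{t:omega}
The set $\omega(u_0)$ of $L^1$ limit points of $u(t)$ as $t\to\infty$ is
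nonempty, compact and connected, and it consists of steady states.
\end{theorem}

The difficulty in $(P)$ is that the nonlocal term is not known in advance.
However, it cancels in the difference of the values of $u$ at two points. We
therefore measure $u$ from its maximum $U(t)$ and its minimum $L(t)$. If $U$ stays
above $s^*$, then both $U$ and $U-u(x,\cdot)$ are nonincreasing, and convergence
is immediate. The same applies, with signs reversed, if $L$ stays below $s_*$.
In the remaining case almost every point is eventually attracted to $L$ or to $U$.
Mass conservation then yields a single scalar equation for $U-L$. These two
reductions are, to our knowledge, the new part of the proof.

Several ingredients are borrowed. The pointwise setting is that of
\cite[Section 2]{PP}, and extreme values are used for a priori bounds in
\cite[Section 3]{BS}. The invariance of the stable phases is
\cite[Lemma 6.1]{HMNW}; see also \cite[Lemma 2]{PP}. The growth of differences in
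the unstable phase comes from \cite[Lemma 6.4]{HMNW}. The monotonicity of the
function $g$ below is the counterpart of the mass comparison in the proof of
\cite[Theorem 6.5]{HMNW}. All that we need of these facts is proved here.

Section~\ref{s:exist} introduces $L$ and $U$ and proves Theorem~\ref{t:exist}.
Section~\ref{s:main} proves the main theorem. Section~\ref{s:rest}, on which the
main theorem does not depend, derives the two by-products.

\section{Proof of Theorem \ref{t:exist}}\label{s:exist}

Change $u_0$ on a null set so that it lies everywhere between its essential
infimum and its essential supremum, and takes these values at points $x_-$ and
$x_+$, respectively. The map $w\mapsto f(w)-\langle f(w)\rangle$ is Lipschitz on
bounded subsets of the Banach space of bounded measurable functions with the
supremum norm. Picard's theorem gives a solution $u$ in that space, which
continues as long as it is bounded. Its equivalence class solves $(P)$ in
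$L^\infty(\Omega)$, where uniqueness holds by the same Lipschitz property.

For every $x\in\Omega$, the \emph{trajectory} $y=u(x,\cdot)$ solves
\[
\dot y=f(y)-\lambda(t),\qquad \lambda(t):=\langle f(u(t))\rangle .
\]
By uniqueness for this scalar equation, two trajectories either coincide or never
meet. In particular,
\[
L(t):=u(x_-,t)\ \le\ u(x,t)\ \le\ u(x_+,t)=:U(t).
\]
Any two trajectories $y,z$ satisfy
\begin{equation}\label{gap}
\frac{d}{dt}(y-z)=f(y)-f(z).
\end{equation}
Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ preserves $(P)$, $\bf(F_1)$ and
$\bf(F_2)$, and exchanges the roles of $L$ and $U$. Each statement about $U$ thus
has a mirror image for $L$.

\begin{lemma}\label{l:top}
{\rm(i)} At any time at which $U\notin(m,s^*)$, we have $\dot U\le0$ and
$\frac{d}{dt}\bigl(U-u(x,\cdot)\bigr)\le0$ for every $x\in\Omega$.

{\rm(ii)} If $s_2\notin(s_*,s^*)$ and $U(t_0)\le s_2$, then $U(t)\le s_2$ for
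$t\ge t_0$.
\end{lemma}

\begin{proof}
If $U\le m$ or $U\ge s^*$, then $\bf(F_1)$ and $\bf(F_2)$ give $f(U)\le f(s)$ for
all $s\le U$. Hence $f(U)\le f(u(x,t))$ for every $x$ and, on averaging,
$f(U)\le\lambda$. This is (i). By (i), $\dot U\le0$ whenever $U$ lies in a right
neighborhood of $s_2$, which gives (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:exist}]
Lemma~\ref{l:top}\,(ii) and its mirror image give $s_1\le L\le U\le s_2$. Since
admissible $s_1,s_2$ always exist, $u$ is bounded and hence global. The mean is
conserved because $\langle u_t\rangle=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Lemma~\ref{l:top}\,(ii) and its mirror image, the inequalities $U\le s^*$ and
$L\ge s_*$ each persist once they hold. So there are two cases:
\begin{itemize}
\item[(A)] $U(t)>s^*$ for all $t\ge0$, or $L(t)<s_*$ for all $t\ge0$;
\item[(B)] $s_*\le L(t)\le U(t)\le s^*$ for all $t$ beyond some time $T$.
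\end{itemize}
We show that $u(t)$ converges almost everywhere in each case, and then identify
the limit.

\subsection{The case (A)}

\begin{lemma}\label{l:A}
In case {\rm(A)}, every trajectory converges.
\end{lemma}

\begin{proof}
By symmetry, suppose that $U>s^*$ for all $t$. By Lemma~\ref{l:top}\,(i), the
bounded functions $U$ and $U-u(x,\cdot)$ are nonincreasing. Hence they converge,
and so does their difference $u(x,\cdot)$.
\end{proof}

\subsection{The case (B)}

The next lemma holds in both cases.

\begin{lemma}\label{l:gap}
Let $I$ be one of the intervals $(-\infty,m]$, $[m,M]$, $[M,\infty)$. If two
trajectories $y\ge z$ lie in $I$ for all large $t$, then $y-z\to0$. If $I=[m,M]$,
then $y\equiv z$.
\end{lemma}

\begin{proof}
Since $f$ is monotone on $I$, \eqref{gap} shows that $h:=y-z$ is eventually
monotone, so it has a limit $\ell$. By the mean value theorem,
$\dot h(t_n)\to0$ for some $t_n\to\infty$, and we may assume that
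$z(t_n)\to\zeta$. Then $\zeta,\zeta+\ell\in I$ and $f(\zeta+\ell)=f(\zeta)$, so
$\ell=0$. If $I=[m,M]$, then $h\ge0$ is eventually nondecreasing with limit $0$.
Thus $y$ and $z$ meet, and $y\equiv z$.
\end{proof}

Let $\Omega_-$, $\Omega_0$ and $\Omega_+$ be the sets of points whose trajectories
lie, for all large $t$, in $(-\infty,m]$, $(m,M)$ and $[M,\infty)$, respectively.
Trajectories are ordered, so each of these sets is the preimage of an interval
under $u_0$ and is measurable. Lemma~\ref{l:gap} gives
\begin{equation}\label{collapse}
\begin{aligned}
&u(x,t)-L(t)\to0 &&\text{for } x\in\Omega_-,\\
&u(x,t)-U(t)\to0 &&\text{for } x\in\Omega_+,\\
&u_0 \text{ is constant} &&\text{on } \Omega_0 .
\end{aligned}
\end{equation}
In particular, \eqref{null} implies $|\Omega_0|=0$.

\begin{lemma}\label{l:B}
In case {\rm(B)}, $\Omega=\Omega_-\cup\Omega_0\cup\Omega_+$. If moreover
$|\Omega_0|=0$, then almost every trajectory converges.
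\end{lemma}

\begin{proof}
For $t\ge T$ we have $f(m)\le\lambda(t)\le f(M)$. So, if $K$ is a Lipschitz
constant of $f$ on $[s_*,s^*]$, every trajectory $y$ satisfies
\[
\dot y\le f(y)-f(m)\le K|y-m|,\qquad \dot y\ge f(y)-f(M)\ge-K|y-M| .
\]
By Gronwall's inequality, $y$ cannot leave $(-\infty,m]$ or $[M,\infty)$ after
time $T$. This proves the first assertion.

Now let $|\Omega_0|=0$ and put $\theta_\pm:=|\Omega_\pm|/|\Omega|$, so that
$\theta_-+\theta_+=1$. By \eqref{collapse}, dominated convergence and mass
conservation, $\theta_-L+\theta_+U\to\mu$. In terms of $D:=U-L$, this reads
\begin{equation}\label{LU}
U=\mu+\theta_-D+o(1),\qquad L=\mu-\theta_+D+o(1).
\end{equation}
If $\theta_-=0$ or $\theta_+=0$, then \eqref{collapse} and \eqref{LU} give
$u(t)\to\mu$ a.e. Otherwise $L\le m$ and $U\ge M$ for large $t$, and it suffices
to show that $D$ converges. By \eqref{gap} and \eqref{LU},
\[
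\dot D=g(D)+o(1),\qquad g(d):=f(\mu+\theta_-d)-f(\mu-\theta_+d).
\]
Let $d_1:=\liminf D$ and $d_2:=\limsup D$. From \eqref{LU} we get
$\mu+\theta_-d_1\ge M$ and $\mu-\theta_+d_1\le m$, so $g$ is strictly decreasing
on $[d_1,\infty)$. If $d_1<d_2$, we can therefore choose $d\in(d_1,d_2)$ with
$g(d)\ne0$. At all large times at which $D=d$, the derivative $\dot D$ has the
sign of $g(d)$. Thus $D$ can eventually cross the level $d$ in one direction
only, which contradicts $d_1<d<d_2$.
\end{proof}

\subsection{Identification of the limit}

Suppose that $u(t)\to\varphi$ a.e. By dominated convergence, $u(t)\to\varphi$ in
$L^p(\Omega)$ for $p<\infty$, $\langle\varphi\rangle=\mu$, and
$\lambda(t)\to k:=\langle f(\varphi)\rangle$. If the trajectory of $x$ converges
to $\varphi(x)$, then its derivative converges to $f(\varphi(x))-k$. This number
must be zero, so
\begin{equation}\label{steady}
f(\varphi(x))=k\quad\text{for every $x$ whose trajectory converges.}
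\end{equation}
In particular, $\varphi$ is a steady state.

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
We have $|\Omega_0|=0$, so $u(t)$ converges a.e.\ to some $\varphi$ by
Lemmas~\ref{l:A} and~\ref{l:B}. A trajectory with limit in $(m,M)$ belongs to a
point of $\Omega_0$. Hence, by \eqref{steady}, $\varphi(x)$ is for a.e.\ $x$ a root
of $f(s)=k$ outside $(m,M)$.

If $k\notin[f(m),f(M)]$, this root is unique and lies outside $[s_*,s^*]$, which
contradicts $\langle\varphi\rangle=\mu\in[s_*,s^*]$. The remaining possibilities
$f(m)<k<f(M)$, $k=f(m)$ and $k=f(M)$ give (a), (b) and (c), respectively.
\end{proof}

\begin{remark}
Condition \eqref{null} was used only for the single level set containing
$\Omega_0$. The examples in \cite{PP} show that it cannot be omitted altogether.
\end{remark}

\section{Proof of Theorems \ref{t:exp} and \ref{t:omega}}\label{s:rest}

\begin{proof}[\bf Proof of Theorem \ref{t:exp}]
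By symmetry, let $\mu>s^*$. Since $U\ge\mu$, we are in case (A), so $L$ and $U$
converge. By \eqref{steady}, both limits solve $f(s)=k$, where
$k=f(\lim U)<f(m)$. This equation has only one root, and $L\le\mu\le U$, so both
limits equal $\mu$. Therefore $\|u(t)-\mu\|_{L^\infty(\Omega)}\le U-L\to0$.
If $f$ is $C^1$ near $\mu$ and $0<\kappa<-f'(\mu)$, then \eqref{gap} gives
$\frac{d}{dt}(U-L)\le-\kappa(U-L)$ for large $t$. Hence $U-L=O(e^{-\kappa t})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:omega}]
In case (A), $\omega(u_0)$ is a single steady state, by Lemma~\ref{l:A} and
\eqref{steady}. In case (B), let $Z$ be the common trajectory of the points of
$\Omega_0$, with $Z:=0$ if $\Omega_0$ is empty. By Lemma~\ref{l:B} and
\eqref{collapse},
\[
u(t)-\bigl(L(t)\chi_{\Omega_-}+Z(t)\chi_{\Omega_0}+U(t)\chi_{\Omega_+}\bigr)\to0
\quad\text{in }L^1(\Omega).
\]
The orbit thus approaches a bounded subset of a space of dimension at most three,
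so it is relatively compact. Consequently $\omega(u_0)$ is the intersection of the
nested, nonempty, compact, connected sets $\overline{\{u(t):t\ge n\}}$, and is
itself nonempty, compact and connected.

For the last assertion we use the usual energy argument (see \cite[Section 1]{PP}).
If $F'=f$, then
$\frac{d}{dt}\langle F(u)\rangle=\langle f(u)u_t\rangle=\langle u_t^2\rangle$,
because $\langle u_t\rangle=0$. Hence $\langle u_t^2\rangle$ is integrable on
$(0,\infty)$. By the equation it is also uniformly Lipschitz in $t$, so it tends
to $0$. Thus $f(u(t))-\langle f(u(t))\rangle\to0$ in $L^2(\Omega)$. Since $u$ is
bounded, every element of $\omega(u_0)$ is a steady state.
\end{proof}

\end{document}
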